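\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollary*}{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathsf H}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\gys}{\operatorname{gys}}
\newcommand{\rk}{\operatorname{rk}}

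\title{On Hodge-Riemann Virtual Fundamental Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if a projective scheme has an embedded perfect obstruction theory with nef obstruction sheaf, then its cohomology modulo the annihilator of the virtual class satisfies the Hard Lefschetz Theorem and the Hodge-Riemann relations in every bidegree. The scheme may be singular, reducible, non-reduced and of excess dimension. If the obstruction sheaf is ample, the annihilator vanishes below the virtual dimension. Applications include (1) Lefschetz and purity theorems for local complete intersections that need not be smoothable (2) Hodge-Riemann relations for all Quot schemes of vector bundles on curves and all Brill-Noether schemes $G^r_e$ (3) log-concavity of virtual characteristic numbers.
\end{abstract}
\maketitle

\section{Introduction}

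Moduli spaces are rarely as smooth, as irreducible, or even of the dimension that one had hoped. The virtual fundamental class lets us integrate as though they were. In this paper we ask whether it also lets us do Hodge theory.

Let $M$ be a complex projective scheme with a perfect obstruction theory that is embedded in the sense of Definition \ref{def:virtual}. Examples are local complete intersections, zero schemes of sections of vector bundles, and truncations of quasi-smooth derived closed subschemes of projective space. Then $M$ has a virtual dimension $d$, an obstruction sheaf $\Ob$ and a virtual class $[M]^{\vir}\in H_{2d}(M)$. Put
$$\Ann=\{a\in H^*(M): a\cap [M]^{\vir}=0\},\qquad A^*(M)=H^*(M)/\Ann .$$
Each $A^k(M)$ is a pure Hodge structure of weight $k$.

Gromov \cite{Gromov} initiated the search for classes that can replace a power of an ample class in the Hodge-Riemann relations. Ross and Toma \cite{RT1,RT2} found that, in bidegree $(1,1)$, Schur classes of ample bundles can. Our first result says that the fundamental class of the manifold can itself be replaced.

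\begin{theorem*}[$=$ Theorem \ref{thm:HR}]
Assume $\Ob$ is nef, let $h$ be an ample class on $M$, and let $k=p+q\le d$. Then $h^{d-k}:A^k(M)\to A^{2d-k}(M)$ is an isomorphism, and
$$\sqrt{-1}^{\,p-q}(-1)^{k(k-1)/2}\int_{[M]^{\vir}}a\,\bar a\,h^{d-k}>0$$
for all non-zero $a\in A^{p,q}(M)$ with $h^{d-k+1}a=0$.
\end{theorem*}

This concerns all cohomology classes of $M$, whether or not they extend to an ambient space. Half of the Hard Lefschetz Theorem holds before taking any quotient.

\begin{theorem*}[$=$ Theorem \ref{thm:inj}]
If $\Ob$ is nef and $h$ is the class of an ample line bundle, then $h^{d-k}:H^k(M)\to H^{2d-k}(M)$ is injective for $k\le d$.
\end{theorem*}

Under strict positivity the annihilator can be computed.

\begin{theorem*}[$=$ Theorem \ref{thm:ample}]
Assume $\Ob$ is ample. Then $A^d(M)=\Gr^W_dH^d(M)$, and $A^k(M)=H^k(M)$ for $k<d$. In particular, for $k<d$ the Hodge structure on $H^k(M)$ is pure, and for $h$ ample
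$$H^k(M)\to H_k(M),\qquad a\mapsto h^{d-k}a\cap[M]^{\vir}$$
is an isomorphism.
\end{theorem*}

\begin{center}*\end{center}

These statements have content when nothing is virtual. For a local complete intersection, $[M]^{\vir}$ is the usual fundamental class and $\Ob$ is the sheaf $T^1_M$ of first order deformations of the singularities.

\begin{corollary*}[$\subseteq$ Corollary \ref{cor:lci}]
The first two theorems apply to every projective local complete intersection of pure dimension $d$ with $T^1_M$ nef, and the third applies when $T^1_M$ is ample.
\end{corollary*}

Here $M$ need not be smoothable, and $T^1_M$ need not have any sections. For two surfaces glued along a smooth rational curve, nefness is also necessary (Example \ref{ex:sharp}).

We show that $\Ob$ is nef for the Quot schemes of any vector bundle on a smooth projective curve, and for the schemes of linear series on any such curve (\S\ref{sec:examples}). We also obtain inequalities.

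\begin{corollary*}[$\subseteq$ Corollary \ref{cor:KT}]
Assume $M$ is connected and $\Ob$ is nef. If $\alpha,\beta$ are nef classes and $B$ is a nef vector bundle, then the sequences
$$i\mapsto\int_{[M]^{\vir}}\alpha^i\beta^{d-i}\qquad\text{and}\qquad i\mapsto\int_{[M]^{\vir}}c_i(B)\beta^{d-i}$$
are log-concave.
\end{corollary*}

\subsection{Comparison with previous work: }
The virtual class \cite{BF,LT} is the class of a cone in a vector bundle, so positivity in degree zero is due to Fulton-Lazarsfeld \cite{FL}. The argument of Ross-Toma \cite{RT2} treats bidegree $(1,1)$ for an \emph{irreducible} cone in a nef bundle. They also show that the Hodge-Riemann property is not preserved by sums \cite[Example 9.1]{RT2}. The cone defining $[M]^{\vir}$ usually has many components, with multiplicities, and the main point below is that this particular sum retains the property.

When $M$ is smooth, $\Ob$ is a vector bundle and $[M]^{\vir}$ is its top Chern class. We claim no novelty in that case. For ample bundles it is the theorem of Bloch-Gieseker \cite{BG}, with the Hodge-Riemann relations in \cite{RT1,LuZheng,Lin}. Nef bundles are treated by Li-Zheng \cite{LiZheng} using the work of Cattani-Kaplan-Schmid; see also Larson-Stapledon \cite{LS} and Amini-Huh-Larson \cite{AHL}.

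At the other extreme, for the central fibre of a projective semistable degeneration the first two theorems follow from the theory of limit mixed Hodge structures \cite{Steenbrink,Saito,GNA}. Fujisawa \cite{Fujisawa} polarized the limit for projective log deformations, where $T^1$ is trivial on the singular locus. We do not know of earlier Hodge-Riemann relations for virtual classes of singular schemes under a positivity assumption on $\Ob$.

Our proof borrows from both sides. The complex in \S\ref{sec:complex} is modelled on Steenbrink's, and the use of a Laplacian follows \cite[\S4]{Saito} and \cite{GNA}. The idea of building it on the dual of the obstruction bundle comes from Kinjo's description of virtual classes by vanishing cycles \cite{Kinjo}, although we do not use his results. Besides resolution of singularities and classical mixed Hodge theory, the first theorem needs only a theorem of Cattani-Kaplan \cite{CK}. The other two also use the Decomposition Theorem \cite{BBD}.

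\subsection{Organization of the paper: }
Conventions are fixed in \S\ref{sec:notation}, and \S\ref{sec:modules} contains the linear algebra. In \S\ref{sec:resolution} we replace $M$ by a normal crossing divisor, whose cohomology is computed by the complex of \S\ref{sec:complex}. The main theorems are proved in \S\ref{sec:HR} and \S\ref{sec:HL}. Examples and inequalities occupy \S\ref{sec:examples} and \S\ref{sec:inequalities}.

\section{Notation and convention}\label{sec:notation}

Schemes are over $\C$ and cohomology has complex coefficients. Nef and ample classes are real combinations of first Chern classes of line bundles. We write $\PP_{\sub}(E)$ for the bundle of lines in $E$, and often suppress pullbacks.

A coherent sheaf $\mathcal G$ on a projective scheme $M$ is \emph{nef} if for every map $f$ from a smooth projective curve to $M$, every line bundle quotient of $f^*\mathcal G$ has degree at least $0$. It is \emph{ample} if these degrees are at least $\deg f^*h$ for some fixed ample real class $h$. These are the usual notions defined through $\OO(1)$ on $\operatorname{Proj}\operatorname{Sym}\mathcal G$. If $\mathcal G'\to\mathcal G\to\mathcal G''\to0$ is exact and $\mathcal G',\mathcal G''$ are nef (resp.\ ample), then so is $\mathcal G$. Indeed, a line bundle quotient either receives a non-zero map from $f^*\mathcal G'$ or is a quotient of $f^*\mathcal G''$.

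\begin{definition}\label{def:virtual}
An \emph{embedded obstruction theory} on a projective scheme $M$ consists of a closed embedding in a smooth quasi-projective $X$ of pure dimension, with ideal $\mathcal I$, a vector bundle $E$ on $M$, and a surjection $E^\vee\to\mathcal I/\mathcal I^2$. We then call $M$ a \emph{virtual scheme}, and set
$$d=\dim X-\rk E,\qquad \Ob=\operatorname{coker}(T_X|_M\to E),\qquad [M]^{\vir}=\{c(E)\cap s(M,X)\}_d.$$
\end{definition}

The complex $[E^\vee\to\Omega_X|_M]$ is a perfect obstruction theory in the sense of \cite{BF}, and $[M]^{\vir}$ is its virtual class. We do not assume that $E$ extends to $X$. The weights of $H^k(M)$ are at most $k$, and $\int_{[M]^{\vir}}$ is a morphism of mixed Hodge structures. Hence $\Ann$ contains $W_{k-1}H^k(M)$, and $A^k(M)$ is pure.

\begin{lemma}\label{lem:reembed}
Suppose $\Ob$ is nef (resp.\ ample). Without changing $d$, $\Ob$ or $[M]^{\vir}$, we may assume that $X=\PP^N$, that $E$ is nef (resp.\ ample), that $N>2\dim M$ and that $\rk E>\dim M$.
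\end{lemma}
\begin{proof}
Choose a locally closed embedding $X\subset\PP^N$ with $N$ large. Let $\mathcal N$ be its normal bundle and $\mathcal J$ the ideal of $M$ in $\PP^N$. Since $\mathcal N^\vee|_M$ injects into $\Omega_{\PP^N}|_M$, the sequence
$$0\to\mathcal N^\vee|_M\to\mathcal J/\mathcal J^2\to\mathcal I/\mathcal I^2\to0$$
is exact. So $\mathcal J/\mathcal J^2$ is the fibre product of $\mathcal I/\mathcal I^2$ and $\Omega_{\PP^N}|_M$ over $\Omega_X|_M$. Let $E^+$ be the pushout of $E\leftarrow T_X|_M\to T_{\PP^N}|_M$. It is a vector bundle of rank $N-d$ whose dual surjects onto $\mathcal J/\mathcal J^2$, and
$$T_{\PP^N}|_M\to E^+\to\Ob\to0$$
is exact. As $T_{\PP^N}$ is ample, $E^+$ is nef (resp.\ ample). Finally $E^+-T_{\PP^N}=E-T_X$ in the $K$-theory of $M$, and $c(T_X)\cap s(M,X)$ is independent of $X$ by \cite[Example 4.2.6]{Fulton}. So the virtual class is unchanged.
\end{proof}

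\section{Lefschetz Modules}\label{sec:modules}

A \emph{Lefschetz module with centre $n$} is a finite dimensional graded vector space $H$ with an operator $L$ of degree $2$, such that $L^w:H^{n-w}\to H^{n+w}$ is bijective for all $w\ge0$. Elements of $H^k$ have \emph{height} $k-n$. There is a unique $\Lambda$ of degree $-2$ such that $[L,\Lambda]$ is multiplication by the height, so $H$ is a representation of $\mathfrak{sl}_2$. We use three standard facts.
\begin{enumerate}
\item[(L1)] A map of Lefschetz modules that commutes with $L$ and preserves height is $\mathfrak{sl}_2$-linear.
\item[(L2)] A map that commutes with $L$ and lowers height is zero.
\item[(L3)] Suppose two commuting operators on a bigraded space are each Lefschetz for one grading and preserve the other. Then their sum is Lefschetz for the total grading.
\end{enumerate}
The first two hold because such a map is a highest weight vector in $\operatorname{Hom}$. For the third, (L1) gives an action of $\mathfrak{sl}_2\times\mathfrak{sl}_2$, which we restrict to the diagonal.

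\subsection{Polarizations}
A Lefschetz module is \emph{polarized} if it has a bigrading $H=\bigoplus H^{p,q}$ refining its grading, with $L$ of type $(1,1)$, and a Hermitian form $S$ with the following properties. The operator $L$ is self-adjoint, $H^{p,q}$ pairs only with $H^{n-q,n-p}$, and
$$(-1)^qS(L^wv,v)>0$$
whenever $0\ne v\in H^{p,q}$ is \emph{primitive} of height $-w\le0$, meaning $L^{w+1}v=0$.

If $Z$ is smooth and projective of pure dimension $n$, the classical Hodge-Riemann relations say that $H^*(Z)$ is polarized with centre $n$ by any ample class and the form
\begin{equation}\label{eq:S}
S(a,b)=\sqrt{-1}^{\,(p-q)^2}\int_Za\bar b\qquad\text{for }a\in H^{p,q}(Z).
\end{equation}
Here we have used $(-1)^q\sqrt{-1}^{\,(p-q)^2}=\sqrt{-1}^{\,p-q}(-1)^{k(k-1)/2}$ for $k=p+q$.

On a polarized module put $\theta=e^Le^{-\Lambda}e^L$, and $*v=(-1)^q\theta v$ for $v\in H^{p,q}$. If $v$ is primitive of height $-w$, then $\theta(L^jv/j!)=(-1)^jL^{w-j}v/(w-j)!$. So $\langle u,v\rangle=S(*u,v)$ is a positive definite Hermitian product. We denote its adjoints by $\dagger$.

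\begin{lemma}[K\"ahler identities]\label{lem:kahler}
Let $H,H'$ be polarized with centres $n$ and $n-1$. Let $\rho:H\to H'$ and $\gamma:H'\to H$ have types $(0,0)$ and $(1,1)$, commute with $L$, and be adjoint for the forms $S$. Then
$$L^\dagger=\Lambda,\qquad\rho^\dagger=[\Lambda,\gamma],\qquad\gamma^\dagger=-[\Lambda,\rho].$$
\end{lemma}
\begin{proof}
By its uniqueness, $\Lambda$ is self-adjoint for $S$. We have $\theta L\theta^{-1}=-\Lambda$. Each $f\in\{\rho,\gamma\}$ is a highest weight vector of weight one, so $\theta f\theta^{-1}=-[\Lambda,f]$. Taking the sign $(-1)^q$ into account,
$$*L=\Lambda*,\qquad *\rho=-[\Lambda,\rho]*,\qquad *\gamma=[\Lambda,\gamma]*.$$
Now take adjoints for $S$.
\end{proof}

\subsection{Filtrations}
Fix an integer $d$. Let $H$ be a finite dimensional graded space with an operator $L$ of degree $2$, and let $H=F^0\supset F^1\supset\cdots$ be a finite filtration by graded $L$-stable subspaces. We call $F$ a \emph{Lefschetz filtration} if each $\gr^jH$ is a Lefschetz module with centre $d+j$. The next lemma is a variant of Deligne's degeneration criterion; compare \cite[Proposition 3.3]{HMMS}.

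\begin{lemma}\label{lem:filtration}
\begin{enumerate}
\item Let $(T,L,F)$ be a filtered space as above, with a differential of degree $1$ that preserves $F$ and commutes with $L$. Suppose each $H(\gr^jT)$ is a Lefschetz module with centre $d+j$. Then $F$ induces a Lefschetz filtration on $H(T)$, and $\gr^0H(T)$ is the kernel of the connecting map $H(\gr^0T)\to H(\gr^1T)$.
\item Let $G\to H$ be an injective map of spaces with Lefschetz filtrations that respects degree, $L$ and $F$. Then the quotient filtration on $H/G$ is a Lefschetz filtration.
\end{enumerate}
\end{lemma}
\begin{proof}
In the spectral sequence of $T$, the differential on page $t$ changes height by $1-t$. So the second page consists of Lefschetz modules by (L1), and all differentials from then on vanish by (L2). This gives (1). For (2) use the spectral sequence of the two-term complex $G\to H$, in which the differential on page $t$ changes height by $-t$. In the same way it degenerates at the first page, so $\gr^j(H/G)=\operatorname{coker}(\gr^jG\to\gr^jH)$.
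\end{proof}

\subsection{The kernel of a nef class}
For a nilpotent operator $\alpha$ let $W(\alpha)$ be its monodromy weight filtration. This is the increasing filtration with $\alpha W_l\subset W_{l-2}$ and $\alpha^l:\Gr_l\cong\Gr_{-l}$.

\begin{theorem}[Cattani-Kaplan]\label{thm:CK}
Let $\alpha,\beta$ be nef classes on a smooth projective $Z$, acting on $H^*(Z)$.
\begin{enumerate}
\item[(a)] $W(s\alpha+t\beta)$ is independent of $s,t>0$.
\item[(b)] For all $l$ and all $w\ge0$, $\beta^w$ induces an isomorphism
$$\Gr^{W(\alpha+\beta)}_{l+w}\Gr^{W(\alpha)}_l\to\Gr^{W(\alpha+\beta)}_{l-w}\Gr^{W(\alpha)}_l.$$
\end{enumerate}
\end{theorem}

This is \cite[Theorem 3.3]{CK} (see also \cite[\S4]{CKS}), which is stated for the operators of a nilpotent orbit. It applies here because, for $\omega$ ample, the Hodge-Riemann relations for the classes $\omega+s\alpha+t\beta$ say that $\alpha,\beta$ generate a nilpotent orbit on $H^*(Z)$. This dictionary is explained in \cite{Cattani}.

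For a graded $\C[\zeta]$-module $B$ write
$$K^j(B)=\ker\zeta\cap\zeta^jB,\qquad\overline K^j(B)=K^j(B)/K^{j+1}(B).$$
The following consequences are well known in various forms \cite{CKS,dCM,AHL}. We include a proof in order to fix signs.

\begin{proposition}\label{prop:nef}
Let $Z$ be smooth and projective of pure dimension $n$, let $H=H^*(Z)$, and let $\zeta$ be a nef class.
\begin{enumerate}
\item Let $h$ be nef and let $B$ be a graded $\C[\zeta,h]$-direct summand of $H$. If $B$ is Lefschetz for $\zeta+h$ with centre $n'$, then $\overline K^j(B)$ is Lefschetz for $h$ with centre $n'+j$.
\item If $\zeta+\ell$ is ample, then $\overline K^j(H)$ is polarized with centre $n+j$ by the operator $\ell$ and the form $S_j(\zeta^ja,b)=(-1)^jS(a,b)$.
\item If $\zeta+h$ and $\zeta-h$ are both nef, then $h$ acts as zero on each $\overline K^j(H)$.
\end{enumerate}
\end{proposition}
\begin{proof}
By the Lefschetz decomposition for $\zeta$, the space $\overline K^j$ is a direct summand of $\Gr^{W(\zeta)}_{-j}$, compatibly with all operators commuting with $\zeta$. Statement (b) of Theorem \ref{thm:CK} passes to the summand $B$, on which $W(\zeta+h)$ is the filtration by degree. This gives (1). In (3), statement (a) shows that $\zeta$ and $\zeta+h/2$ have the same weight filtration. Both lower it by two, hence so does $h$.

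For (2) we may replace $\ell$ by $\zeta+\ell$, and so assume it is ample. The form $S_j$ is well defined and Hermitian because $\zeta$ is self-adjoint. By (1) only the signs remain to be checked.

Consider the operators $Y$ of type $(0,0)$ that preserve $W(\zeta)$, act as $t$ on $\Gr_{-t}$, and satisfy $[Y,\zeta]=2\zeta$. They form a non-empty affine space that is stable under taking minus the $S$-adjoint, so by averaging one of them is skew for $S$. Let $H=\bigoplus H_t$ be its eigenspace decomposition. Since $\ell$ preserves $W(\zeta)$ we have $\ell=\ell_0+\ell_1+\cdots$, where $\ell_s$ raises $t$ by $s$.

Let $g_\epsilon$ act by $\epsilon^{(t-w)/2}$ on the part of $H_t$ of height $w$. It is an isometry of $S$, and
$$g_\epsilon(\zeta+\epsilon\ell)g_\epsilon^{-1}\longrightarrow\zeta+\ell_0\qquad\text{as }\epsilon\to0.$$
The limit is a Lefschetz operator by Theorem \ref{thm:CK}(b) and (L3), so by continuity it polarizes $H$. A primitive element of $\overline K^j(H)$ of type $(p,q)$ and height $-w$ is represented by $\zeta^ja$, with $a\in H_{-j}$ and $\zeta^{j+1}a=\ell_0^{w+1}a=0$. Then $a$ is primitive for $\zeta+\ell_0$, has type $(p-j,q-j)$, and
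$$(\zeta+\ell_0)^{w+j}a=\tbinom{w+j}{j}\zeta^j\ell_0^wa.$$
So $(-1)^{q-j}S(\ell_0^wa,\zeta^ja)>0$ if $a\neq0$, as required.
\end{proof}

\section{Resolving the Normal Cone}\label{sec:resolution}

From here until the end of \S\ref{sec:HL}, $M$ is a virtual scheme with nef obstruction sheaf and $d\geq 0$, presented as in Lemma \ref{lem:reembed}. Put $r=\rk E$, so $d=N-r$.

By Hironaka's theorem there is a composition $\mu:X'\to X$ of blowups with smooth centres over $M$ such that $\mathcal I\OO_{X'}=\OO(-D)$, where $D=\sum_{i=1}^sm_iD_i$ has simple normal crossing support and $m_i>0$. Let $z_i\in H^2(D)$ be the class of $\OO(D_i)$, and put $\delta=\sum m_iz_i$. Some integral combination $\eta$ of the $D_i$ is $\mu$-ample. Given an ample class $h$ on $M$, the class
$$\ell=h+\epsilon\eta$$
is ample on $D$ for all small $\epsilon>0$.

The surjection $\mu^*E^\vee\to\OO_D(-D)$ gives an exact sequence of bundles on $D$,
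$$0\to\OO_D(D)\to\mu^*E\to Q\to0.$$
We have $s(M,X)=\mu_*((1+\delta)^{-1}\cap[D])$ by \cite[Corollary 4.2.2]{Fulton}, and $c_r(E)=0$ because $r>\dim M$. Therefore
\begin{equation}\label{eq:vir}
\int_{[M]^{\vir}}a=\sum_im_i\int_{D_i}c_{r-1}(Q)\,\mu^*a,\qquad\delta\,c_{r-1}(Q)=0.
\end{equation}

For $\emptyset\ne I\subset\{1,\ldots,s\}$ let $D_I=\bigcap_{i\in I}D_i$, and put $C^u=\bigoplus_{|I|=u}H^*(D_I)$. Let
$$g:C^1\to H^*(X')\to H^*(D)$$
be the sum of the Gysin maps followed by restriction, and let $G$ be its image. The map $g$ is $H^*(D)$-linear and is a morphism of mixed Hodge structures of type $(1,1)$. So $G$ is an ideal containing the $z_i$, and $G^k$ is pure of weight $k$.

The trace map gives a splitting $R\mu_*\C_{X'}=\C_X\oplus\mathcal K$, with $\mathcal K$ supported on $M$.

\begin{lemma}\label{lem:G}
We have $H^*(D)=H^*(M)\oplus G$ and $G=H^*(M,\mathcal K)$. Moreover $g:C^1\to G$ has a homogeneous $H^*(M)$-linear right inverse $\Gamma$.
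\end{lemma}
\begin{proof}
Let $G'=H^*(M,\mathcal K)$. By proper base change there are decompositions
$$H^*(X')=H^*(X)\oplus G',\qquad H^*(D)=H^*(M)\oplus G'$$
compatible with restriction, and in the first $G'=\ker\mu_*$. The $H^*(X)$-component of a Gysin class from $D_i$ is supported on $M$. So it has degree at least $2N-2\dim M>2\dim M$, and restricts to zero on $M$. Thus $G\subset G'$.

Conversely, the operator $1-\mu^*\mu_*$ on $H^*(X')$ is induced by the difference of the diagonal of $X'$ and the refined pullback of the diagonal of $X$. This is a class in $\mathrm{CH}_N(X'\times_XX')$ that vanishes away from $D\times_MD$. So it is a sum of pushforwards of classes $\Gamma_i\in\mathrm{CH}_N(D\times_MD_i)$. For $b\in H^*(D)$ put
$$\Gamma b=\big(p_{2*}(p_1^*b\cap\Gamma_i)\big)_i\in C^1.$$
This is $H^*(M)$-linear, and $g\Gamma$ is the identity on $G'$. Hence $G'\subset G$.
\end{proof}

We write $\HH(D)=\Gr^WH^*(D)$ and $\HH(M)=\Gr^WH^*(M)$, graded by cohomological degree. They have a second grading, which we call the \emph{index}: the part of index $a$ is $\HH^{(a)}=\bigoplus_k\Gr^W_{k-a}H^k$. By the lemma,
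\begin{equation}\label{eq:quotient}
\HH(M)=\HH(D)/G,\qquad G\subset\HH^{(0)}(D),\qquad\ell\text{ acts on }\HH(M)\text{ as }h.
\end{equation}
The Mayer-Vietoris spectral sequence of $D$ degenerates at its second page \cite{Deligne}. So $\HH^{(a)}(D)$ is the cohomology at $C^{a+1}$ of the \v Cech complex $C^1\to C^2\to\cdots$.

\section{A Self-Dual Complex}\label{sec:complex}

The \v Cech complex has no duality. We now enlarge it, without changing its cohomology, to a filtered complex whose graded pieces do.

Consider the projective bundles over $D$
$$P=\PP_{\sub}(\mu^*E^\vee\oplus\OO)\ \supset\ P_0=\PP_{\sub}(Q^\vee\oplus\OO),$$
and let $\zeta=c_1(\OO_P(1))$. Since $E$ is nef, $\zeta$ is nef and $\zeta+\ell$ is ample. The subbundle $P_0$ is the zero locus of $\OO_P(-1)\to\OO(-D)$, so it has class $z_0:=\zeta-\delta$. With $m_0:=1$ we get
\begin{equation}\label{eq:sum}
\sum_{i=0}^sm_iz_i=\zeta.
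\end{equation}
On the kernel of $\zeta$, this is the relation satisfied by the components of a fibre in a degeneration.

For non-empty $I\subset\{1,\ldots,s\}$ put $Z_I=P|_{D_I}$ and $Z_{I\cup\{0\}}=P_0|_{D_I}$. This defines $Z_J$ for every $J\subset\{0,\ldots,s\}$ other than $\emptyset$ and $\{0\}$. Each $Z_J$ is smooth and projective, and is empty or of pure dimension $N+r-|J|$. For $i\notin J$ the $Z_{J\cup\{i\}}$ are transverse divisors in $Z_J$ with classes $z_i$. Let $\res_i$ and $\gys_i$ be the corresponding restriction and Gysin maps. Set
$$V_J=\ker\big(\zeta:H^*(Z_J)\to H^*(Z_J)\big),\qquad F^jV_J=K^j(H^*(Z_J)).$$
Let $\sigma$ denote the section $\PP_{\sub}(\OO)$ of either bundle. By the projective bundle formula,
$$\sigma_*:H^*(D_{J\setminus\{0\}})\to V_J$$
is an isomorphism. It commutes with $\res_i$ and $\gys_i$ for $i\ge1$, and
\begin{equation}\label{eq:zero}
\gys_0\sigma_*a=\sigma_*a,\qquad\res_0\sigma_*a=-\sigma_*(\delta a).
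\end{equation}

Let $e_0,\ldots,e_s$ generate an exterior algebra, with monomials $e_J$ and contractions $\iota_i$. Put $V^u=\bigoplus_{|J|=u}V_Je_J$, and define
\begin{align*}
\rho&=\textstyle\sum_{i=0}^se_i\wedge\res_i:V^u\to V^{u+1}&&(u\ge1),\\
\gamma&=\textstyle\sum_{i=0}^sm_i\,\iota_i\gys_i:V^{u+1}\to V^u&&(u\ge2).
\end{align*}
These formulas make sense on all of $\bigoplus H^*(Z_J)e_J$, where they commute with $\zeta$, $h$ and $\ell$. So $\rho$ and $\gamma$ preserve $F$. Clearly $\rho^2=\gamma^2=0$. In $\rho\gamma+\gamma\rho$ the terms with two distinct indices cancel by transversality, and the others add up to multiplication by $\sum m_iz_i$. So by \eqref{eq:sum}
\begin{equation}\label{eq:anti}
\rho\gamma+\gamma\rho=0\qquad\text{on }V^u\text{ for }u\ge3.
\end{equation}
We regrade by giving $H^k(Z_J)$ the \emph{degree} $k-\dim Z_J+d$. Then $\rho$ and $\gamma$ have degree $1$.

\begin{definition}
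Let $\C[x,y]_m$ denote the homogeneous polynomials of degree $m$. Set
$$T=\bigoplus_{u\ge2}V^u\otimes\C[x,y]_{u-2},\qquad\nabla=\rho\,x+\gamma\,\partial_y,$$
where $\gamma\,\partial_y$ is zero on the summand $V^2$. The degree, the filtration $F$ and the operator $L=\ell$ come from the first factor. The \emph{index} of $v\,x^\alpha y^\beta$ is $\alpha-\beta$.
\end{definition}

By \eqref{eq:anti} we have $\nabla^2=0$. The differential raises both degree and index by one, and we write $H^{(a)}$ for cohomology in index $a$.

Define $\kappa:V^u\to V^{u+1}$ by $\kappa(\sigma_*a\,e_I)=\sigma_*a\,e_0\wedge e_I$ if $0\notin I$, and by zero on the summands with $0\in J$. Using \eqref{eq:zero} and the relations of the exterior algebra,
\begin{equation}\label{eq:kappa}
\kappa\rho+\rho\kappa=0\quad\text{for }u\ge1,\qquad\kappa\gamma+\gamma\kappa=1\quad\text{for }u\ge3.
\end{equation}

\begin{lemma}\label{lem:cech}
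There is an isomorphism $\HH(D)\cong H(T)$ that respects degree, index and the actions of $h$ and $\ell$. It sends $(a_i)\in\ker(C^1\to C^2)$ to the class of $\sum_i\sigma_*a_i\,e_0\wedge e_i$. In particular $H^{(a)}(T)=0$ for $a<0$.
\end{lemma}
\begin{proof}
Let $V_0^u\subset V^u$ be the sum of the terms with $0\in J$, so that $V_0^u\cong C^{u-1}$. Then $T_0=\bigoplus_uV_0^u\,x^{u-2}$ is a subcomplex of $T$, and up to sign it is the \v Cech complex. A class in $H^l(D_I)$ with $|I|=a+1$ acquires index $a$ and degree
$$l+2(r-1)-(N+r-a-2)+d=l+a,$$
as it should. It remains to see that $T_0\subset T$ is a quasi-isomorphism.

Filter both complexes by powers of $x$. Up to non-zero constants, the graded piece of $T$ belonging to $x^{u-2}$ is
$$\cdots\xrightarrow{\gamma}V^{u+2}\xrightarrow{\gamma}V^{u+1}\xrightarrow{\gamma}V^u\to0.$$
By \eqref{eq:kappa} this is exact except at $V^u$, so we need $V^u=V_0^u\oplus\gamma V^{u+1}$. The two subspaces span, because $v-\gamma\kappa v\in V_0^u$ for all $v\in V^u$. Since $\gamma=\gamma\kappa\gamma$ we have $\gamma V^{u+1}=\gamma V_0^{u+1}$. If $v\in V_0^{u+1}$ and $\gamma v\in V_0^u$, then $v=\kappa\gamma v=0$. So the sum is direct.
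\end{proof}

By Proposition \ref{prop:nef}(2), $\gr^jV^u$ is a polarized module for $L$, in which an element of degree $k$ has height $k-d-j$. We use on it the form
$$S=\sum_J\Big(\prod_{i\in J}m_i\Big)S_j|_{\gr^jV_J}.$$
By the projection formula $\rho$ and $\gamma$ are adjoint for these forms, so Lemma \ref{lem:kahler} applies. Give $\C[x,y]$ the Hermitian product for which $x^\dagger=\partial_x$ and $y^\dagger=\partial_y$. Then $\gr^jT$ has a positive definite Hermitian product, and $H(\gr^jT)$ is identified with the space of \emph{harmonic} elements, the kernel of $\Box=\nabla\nabla^\dagger+\nabla^\dagger\nabla$.

\begin{lemma}\label{lem:harmonic}
On $\gr^jT$ the operator $\Box$ commutes with $L$, $\Lambda$, $\nu:=x\partial_y$ and $y\partial_x$. Hence $H(\gr^jT)$ is a Lefschetz module with centre $d+j$, and for $a\ge0$
$$\nu^a:H^{(-a)}(\gr^jT)\to H^{(a)}(\gr^jT)$$
is an isomorphism.
\end{lemma}
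\begin{proof}
Put $\nabla'=[y\partial_x,\nabla]=\rho\,y-\gamma\,\partial_x$. By Lemma \ref{lem:kahler},
$$\nabla^\dagger=[\Lambda,\gamma]\,\partial_x-[\Lambda,\rho]\,y=-[\Lambda,\nabla'].$$
Now $\nabla'$ commutes with $L$ and raises height by one, and $[\nu,\nabla']=\nabla$. So
$$[L,\nabla^\dagger]=-[y\partial_x,\nabla],\qquad[\nu,\nabla^\dagger]=-[\Lambda,\nabla].$$
As $\nabla^2=0$, the operator $\nabla$ anticommutes with every commutator $[R,\nabla]$. Since $L$ and $\nu$ commute with $\nabla$, it follows that they commute with $\Box$. So do their adjoints $\Lambda$ and $y\partial_x$. The harmonic space is therefore stable under two copies of $\mathfrak{sl}_2$, whose weights are the height and the index.
\end{proof}

Combining Lemmas \ref{lem:cech}, \ref{lem:harmonic} and \ref{lem:filtration}(1) gives the main result of this section.

\begin{proposition}\label{prop:D}
The filtration $F$ on $\HH(D)=H(T)$ is a Lefschetz filtration for $\ell$, and
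$$\gr^0\HH(D)=\ker\big(H(\gr^0T)\to H(\gr^1T)\big).$$
\end{proposition}

Note that $F$ itself does not depend on $h$ or $\epsilon$.

\section{Virtual Classes are Hodge-Riemann}\label{sec:HR}

\begin{theorem}[Hodge-Riemann relations]\label{thm:HR}
Let $M$ be a virtual scheme of virtual dimension $d$ with nef obstruction sheaf. Let $h$ be an ample class and $k=p+q\le d$. Then $h^{d-k}:A^k(M)\to A^{2d-k}(M)$ is an isomorphism, and
$$\sqrt{-1}^{\,p-q}(-1)^{k(k-1)/2}\int_{[M]^{\vir}}a\,\bar a\,h^{d-k}>0$$
for all non-zero $a\in A^{p,q}(M)$ with $h^{d-k+1}a=0$.
\end{theorem}
\begin{proof}
On $\HH^{(0)}(D)=\ker(C^1\to C^2)$ consider the Hermitian form given, for $a$ of type $(p,q)$, by
$$S_D(a,b)=\sqrt{-1}^{\,(p-q)^2}\sum_im_i\int_{D_i}c_{r-1}(Q)\,a\bar b.$$
For $c\in H^*(D_l)$ and $b\in H^*(D)$, the projection formula and \eqref{eq:vir} give
$$\sum_im_i\int_{D_i}c_{r-1}(Q)\,g(c)\,\bar b=\int_{D_l}\delta\,c_{r-1}(Q)\,c\,\bar b=0.$$
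So $G$ lies in the radical of $S_D$. By \eqref{eq:vir} and \eqref{eq:quotient}, the quotient of $\HH^{(0)}(D)$ by this radical is $A^*(M)$ with its intersection form, and $\ell$ acts on it as $h$. We must show that this quotient is polarized with centre $d$.

Given $a\in\HH^{(0)}(D)$, let $v(a)$ be the image of $\sum_i\sigma_*a_i\,e_0\wedge e_i$ in $\gr^0V^2\subset\gr^0T$. Let $\Phi(a)$ be its harmonic part. Since $\nu$ kills $v(a)$ and commutes with harmonic projection, it kills $\Phi(a)$. An element of index zero is a sum of terms $v_\alpha x^\alpha y^\alpha$, and it is killed by $x\partial_y$ only if all terms with $\alpha>0$ vanish. Hence $\Phi(a)\in\gr^0V^2$.

Both $v(a)$ and $\Phi(a)$ are $\nabla$-closed, so they are killed by $\rho$. Their difference is $\nabla$-exact, and taking components in $V^2$ shows that it lies in $\gamma(\gr^0V^3)$. As $\rho$ and $\gamma$ are adjoint,
\begin{equation}\label{eq:isometry}
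S(\Phi(a),\Phi(b))=S(v(a),v(b))=(-1)^{r-1}S_D(a,b).
\end{equation}
The last equality holds because the normal bundle of $\sigma$ in $P_0$ is $Q^\vee$.

The map $\Phi$ commutes with $\ell$. It sends classes of type $(p,q)$ to elements of type $(p+r-1,q+r-1)$ and height $p+q-d$. Its image $U$ is the copy of $\gr^0\HH^{(0)}(D)$ in the harmonic space. By Proposition \ref{prop:D} and (L1), $U$ is an $\mathfrak{sl}_2$-submodule of $\gr^0V^2$.

A bigraded $\mathfrak{sl}_2$-submodule of a polarized module is polarized, and in particular $S$ is non-degenerate on $U$. So \eqref{eq:isometry} shows that
\begin{equation}\label{eq:radical}
\text{the radical of }S_D\text{ is }\ker\Phi=F^1\HH^{(0)}(D),
\end{equation}
and $\Phi$ identifies $A^*(M)$ with $U$. The sign $(-1)^{r-1}$ in \eqref{eq:isometry} cancels against the shift of $q$ by $r-1$, which completes the proof.
\end{proof}

Cattani \cite{Cattani} proved that a module polarized by every member of an open convex cone of commuting real operators satisfies the mixed Hard Lefschetz Theorem and Hodge-Riemann relations for that cone. Applied to the ample cone this gives the following.

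\begin{corollary}[Mixed relations]\label{cor:mixed}
Theorem \ref{thm:HR} remains true with $h^{d-k}$ replaced by $h_1\cdots h_{d-k}$ and $h^{d-k+1}$ by $h_0h_1\cdots h_{d-k}$, for any ample classes $h_0,\ldots,h_{d-k}$.
\end{corollary}

\section{Hard Lefschetz and Purity}\label{sec:HL}

So far we have only used $\gr^0$. We now transfer the whole filtration from $D$ to $M$. In this section $h$ is the class of an ample line bundle.

\begin{proposition}\label{prop:M}
The filtration induced by $F$ on $\HH(M)=\HH(D)/G$ is a Lefschetz filtration for $h$.
\end{proposition}
\begin{proof}
Let $\pi:P_M=\PP_{\sub}(E^\vee\oplus\OO)\to M$, and put $c=\sum_i(-1)^ic_i(E)\zeta^{r-i}$. For a graded $H^*(M)$-module $B$ let
$$\widetilde B=B\otimes_{H^*(M)}H^*(P_M)=B[\zeta]/(\zeta c).$$
Multiplication by $c$ identifies $B$ with $\ker\zeta\subset\widetilde B$, raising degrees by $2r$. So the subspaces $K^j(\widetilde B)$ define a filtration $F$ of $B$, which is functorial and compatible with direct sums. For $B=H^*(D_i)$ we have $\widetilde B=H^*(Z_{\{i\}})$, multiplication by $c$ is $\sigma_*$, and we recover the filtration of $V_{\{i\}}$.

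Give $G$ this filtration. By Proposition \ref{prop:D}, Lemma \ref{lem:filtration}(2) and \eqref{eq:quotient}, it is enough to prove the following two claims.

\medskip
\emph{Claim 1: the inclusion $G\to\HH(D)$ respects the filtrations.}
The map $\Gamma$ of Lemma \ref{lem:G} is $H^*(M)$-linear, hence filtered. So it suffices to show $g(a)\in F^j\HH(D)$ for $a\in F^jH^*(D_i)$. Put $v=\sigma_*a\,e_i\in F^jV^1$. Then $\rho v\in F^jV^2$ is $\nabla$-closed. By \eqref{eq:kappa} we have $\rho\kappa\rho v=0$, so $\gamma\kappa\rho v=\nabla(\kappa\rho v\cdot y)$ is exact. With sums over $l\notin\{0,i\}$, the definitions and \eqref{eq:zero} give
\begin{align*}
\rho v&=-\sigma_*(\delta a)\,e_0\wedge e_i+\sum_l\sigma_*(a|_{D_i\cap D_l})\,e_l\wedge e_i,\\
\gamma\kappa\rho v&=\sum_l\sigma_*(a|_{D_i\cap D_l})\,e_l\wedge e_i-\sum_lm_l\,\sigma_*(z_la)\,e_0\wedge e_i\\
&\qquad+m_i\sum_l\sigma_*(g(a)|_{D_l})\,e_0\wedge e_l.
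\end{align*}
Since $g(a)|_{D_i}=z_ia$, the difference is
$$\rho v-\gamma\kappa\rho v=-m_i\sum_{l=1}^s\sigma_*(g(a)|_{D_l})\,e_0\wedge e_l.$$
By Lemma \ref{lem:cech}, $\rho v$ represents $-m_ig(a)$. This proves Claim 1.

\medskip
\emph{Claim 2: for small $\epsilon$, the filtration of $G$ is a Lefschetz filtration for $\ell$.}
We use the Decomposition Theorem and the relative Hard Lefschetz Theorem \cite[6.2.5, 6.2.10]{BBD}. Applied to $\mu$, they give
$$\mathcal K[N]\cong\bigoplus_t\mathcal K^t[-t],\qquad\eta^t:\mathcal K^{-t}\xrightarrow{\ \sim\ }\mathcal K^t\quad(t\ge0),$$
where the $\mathcal K^t$ are semisimple perverse sheaves of geometric origin on $M$. The summand $\C_X[N]$ does not interfere, because it has no non-zero maps to or from a perverse sheaf supported on $M$.

Accordingly $G=\bigoplus_tG_t$ as an $H^*(M)$-module, where $G_t^k=H^{k-N-t}(M,\mathcal K^t)$. Multiplication by $\eta$ is a sum $\sum_{b\le2}\eta_b$ of $H^*(M)$-linear maps, where $\eta_b$ raises $t$ by $b$, and $\eta_2^t:G_{-t}\to G_t$ is bijective. By functoriality the same holds on $\gr^jG=\bigoplus_t\gr^jG_t$.

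Up to a shift, $\widetilde G_t$ is the cohomology of the perverse sheaf $\pi^*\mathcal K^t[r]$ on $P_M$, which is again semisimple of geometric origin. The class $\zeta+h$ is ample on $P_M$. So by \cite[6.2.10]{BBD}, $\widetilde G_t$ is Lefschetz for $\zeta+h$ with centre $N+t+r$. By Lemma \ref{lem:G} it is, after a shift, a $\C[\zeta,h]$-direct summand of $\bigoplus_iH^*(Z_{\{i\}})$. Proposition \ref{prop:nef}(1) now shows that $\gr^jG_t$ is Lefschetz for $h$ with centre
$$(N+t+r)+j-2r=d+j+t.$$
By (L3), $\gr^jG$ is Lefschetz for $h+\eta_2$ with centre $d+j$. Conjugating $\ell=h+\epsilon\eta$ by the operator that acts as $\epsilon^{-t/2}$ on $\gr^jG_t$ gives $h+\eta_2+O(\epsilon^{1/2})$. Being a Lefschetz operator is an open condition, so Claim 2 follows.
\end{proof}

\begin{theorem}[Injectivity]\label{thm:inj}
Let $M$ be a virtual scheme with nef obstruction sheaf, and let $h$ be the class of an ample line bundle. Then $h^{d-k}:H^k(M)\to H^{2d-k}(M)$ is injective for $k\le d$.
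\end{theorem}
\begin{proof}
By Proposition \ref{prop:M}, $h^{d+j-k}$ is injective on the degree $k$ part of $\gr^j\HH(M)$. Since $j\ge0$, so is $h^{d-k}$. A filtered map that is injective on graded pieces is injective. Apply this first to $F$ and then to $W$.
\end{proof}

\begin{theorem}[The ample case]\label{thm:ample}
Let $M$ be a virtual scheme with ample obstruction sheaf. Then $A^d(M)=\Gr^W_dH^d(M)$, and $A^k(M)=H^k(M)$ for $k<d$. In particular, for $k<d$ the Hodge structure $H^k(M)$ is pure, and for every ample class $\omega$ the map $a\mapsto\omega^{d-k}a\cap[M]^{\vir}$ is an isomorphism $H^k(M)\to H_k(M)$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:reembed} we may take $E$ ample. We first show that
\begin{equation}\label{eq:hzero}
h\text{ acts as zero on }\gr^jT\text{ for }j\ge1.
\end{equation}
Let $Z_J^\infty=Z_J\cap\PP_{\sub}(\mu^*E^\vee)$ be the divisor at infinity. Restriction $H^*(Z_J)\to H^*(Z_J^\infty)$ is surjective with kernel $\ker\zeta$. So $\zeta H^*(Z_J)\cong H^*(Z_J^\infty)$ as $\C[\zeta,h]$-modules, and $\gr^jV_J\cong\overline K^{j-1}(H^*(Z_J^\infty))$ for $j\ge1$. As $E$ is ample, $\zeta\pm th$ are nef on $Z_J^\infty$ for small $t>0$. Proposition \ref{prop:nef}(3) gives \eqref{eq:hzero}.

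A Lefschetz module on which $L$ is zero is concentrated in its centre. So by \eqref{eq:hzero} and Proposition \ref{prop:M}, $\gr^j\HH(M)$ is concentrated in degree $d+j$ for $j\ge1$. Thus
\begin{equation}\label{eq:F1}
F^1\HH(M)=0\quad\text{in degrees at most }d.
\end{equation}
With \eqref{eq:radical} this gives $A^k(M)=\Gr^W_kH^k(M)$ for $k\le d$.

It remains to prove purity. Let $a>0$. Since $H^{(-a)}(T)=0$, Proposition \ref{prop:D} shows that the connecting map is injective on $H^{(-a)}(\gr^0T)$. Using \eqref{eq:quotient} and Lemma \ref{lem:harmonic} we get maps
$$\gr^0\HH^{(a)}(M)=\gr^0\HH^{(a)}(D)\hookrightarrow H^{(a)}(\gr^0T)\cong H^{(-a)}(\gr^0T)\hookrightarrow H(\gr^1T),$$
all of which commute with $h$. By \eqref{eq:hzero}, $h$ is zero on $\gr^0\HH^{(a)}(M)$, so this space is concentrated in degree $d$ by Proposition \ref{prop:M}. Together with \eqref{eq:F1} this says $\Gr^W_{k-a}H^k(M)=0$ for $k<d$. The last assertion now follows from Theorem \ref{thm:HR}.
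\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Local complete intersections}
Let $M$ be a projective local complete intersection of pure dimension $d$, not necessarily reduced. Embed it in a smooth quasi-projective $X$ and take $E$ to be the normal bundle. Then $[M]^{\vir}=[M]$, and $\Ob=T^1_M$ is independent of $X$.

\begin{corollary}\label{cor:lci}
If $T^1_M$ is nef then the conclusions of Theorems \ref{thm:HR} and \ref{thm:inj} hold for $[M]$. If $T^1_M$ is ample then so do those of Theorem \ref{thm:ample}. In particular this applies when $M$ has nef (resp.\ ample) normal bundle in some smooth quasi-projective variety.
\end{corollary}

For instance, let $M$ be a simple normal crossing variety with $T^1_M$ ample. The cohomology of its dual complex is $W_0H^*(M)$, so it vanishes in degrees $0<k<d$.

\begin{example}[Nefness is needed]\label{ex:sharp}
Let $M_1,M_2$ be smooth connected projective surfaces containing smooth rational curves $R_1,R_2$, and let $M$ be obtained by identifying these curves. Ample line bundles on the $M_i$ of equal degree on the $R_i$ glue, so $M$ is a projective normal crossing surface. The sheaf $T^1_M$ is a line bundle of degree $R_1^2+R_2^2$ on the double curve \cite{Friedman}.

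The $(1,1)$-part of $H^2(M)$ is the orthogonal complement of $(R_1,-R_2)$ in $H^{1,1}(M_1)\oplus H^{1,1}(M_2)$. The latter space is non-degenerate with two positive eigenvalues. So the complement has one positive eigenvalue if $R_1^2+R_2^2\ge0$, and two otherwise. Thus $[M]$ satisfies the Hodge-Riemann relations if and only if $T^1_M$ is nef. When $R_1^2+R_2^2=0$, the non-zero class $(R_1,-R_2)$ has weight two and lies in $\Ann$. So Theorem \ref{thm:ample} does not extend to the nef case.
\end{example}

\subsection{Quot schemes}
Let $\mathcal V$ be a vector bundle on a smooth projective curve $\Sigma$, and let $M$ be the Quot scheme of subsheaves $\mathcal S\subset\mathcal V$ of fixed rank and degree. It can have several components of different dimensions. It carries a virtual class of dimension $\chi(\mathcal S^\vee\otimes\mathcal V/\mathcal S)$; see Marian-Oprea \cite{MO}.

\begin{proposition}
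The usual obstruction theory of $M$ is embedded and has nef obstruction sheaf. So Theorems \ref{thm:HR} and \ref{thm:inj} apply to $M$.
\end{proposition}
\begin{proof}
By boundedness there is an $m$ such that $H^1(\mathcal S^\vee\otimes\mathcal V(\Delta))=0$ for every $\mathcal S\in M$ and every reduced divisor $\Delta$ of degree $m$. Let $X$ be the open subset of the Quot scheme of $\mathcal V(\Delta)$ on which this vanishing holds. It is smooth, and $M\subset X$ is the zero scheme of the tautological section of
$$E_\Delta=\bigoplus_{p\in\Delta}\mathcal S_p^\vee\otimes\mathcal V(\Delta)_p,$$
where $\mathcal S$ now denotes the universal subsheaf. The exact sequence
$$0\to\mathcal V/\mathcal S\to\mathcal V(\Delta)/\mathcal S\to\mathcal V(\Delta)|_\Delta\to0$$
identifies $[T_X|_M\to E_\Delta|_M]$ with $R\mathrm{pr}_{M*}(\mathcal S^\vee\otimes\mathcal V/\mathcal S)$. So this is the usual theory, and the same sheaf $\Ob$ is a quotient of $E_\Delta|_M$ for every $\Delta$.

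Now let $f:R\to M$ be a map from a smooth projective curve. For general $p\in\Sigma$ the map $f^*\mathcal S_p\to\mathcal V_p\otimes\OO_R$ is generically injective. Then $f^*\mathcal S_p^\vee$ is generically generated by its sections, hence nef. Choosing $\Delta$ to consist of such points makes $f^*E_\Delta$ nef, and with it $f^*\Ob$.
\end{proof}

\subsection{Degeneracy loci}
Let $\phi:B_1\to B_2$ be any map of vector bundles on a smooth projective variety, with $B_1^\vee\otimes B_2$ nef. Let $M$ be the scheme of subspaces of a given dimension in the fibres of $B_1$ that are killed by $\phi$. It is the zero scheme, in a Grassmann bundle with tautological subbundle $\mathcal S$, of a section of $\mathcal S^\vee\otimes B_2$. This bundle is a quotient of $B_1^\vee\otimes B_2$, so $\Ob$ is nef. Thus Theorems \ref{thm:HR} and \ref{thm:inj} apply with no transversality assumption on $\phi$.

This includes the scheme $G^r_e(\Sigma)$ of linear series of degree $e$ and dimension $r$ on an arbitrary smooth projective curve $\Sigma$. There the base is the Jacobian, $B_1$ is a Picard bundle with ample dual, and $B_2$ is a sum of numerically trivial line bundles \cite[\S7.2]{Laz}. The virtual dimension $d$ is the Brill-Noether number. For example, however special the curve, the Betti numbers of $G^r_e(\Sigma)$ satisfy $b_k\le b_{k+2}$ and $b_k\le b_{2d-k}$ for $k<d$.

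\section{Inequalities}\label{sec:inequalities}

As in \cite{RT2} we write $s_\lambda=\det(c_{\lambda_i+j-i})$ for the Schur classes. Lorentzian polynomials are those of Br\"and\'en-Huh \cite{BH}.

\begin{theorem}\label{thm:lorentzian}
Let $M$ be a connected virtual scheme with nef obstruction sheaf. Let $\Omega$ be a product of Schur classes of nef vector bundles on $M$, of total degree $d-d'$ with $d'\ge2$, and let $\alpha_1,\ldots,\alpha_m$ be nef classes. Then
$$\int_{[M]^{\vir}}\Omega\,(x_1\alpha_1+\cdots+x_m\alpha_m)^{d'}$$
is a Lorentzian polynomial. If $d'=2$, the form $(a,b)\mapsto\int_{[M]^{\vir}}\Omega\,ab$ has at most one positive eigenvalue on the real part of $A^{1,1}(M)$.
\end{theorem}
\begin{proof}
We first reduce to $\Omega=1$. Let $B$ be nef of rank $b\ge\lambda_1$, where $\lambda$ has at most $n$ parts. Let $\mathcal S$ be the tautological subbundle on the Grassmannian of $n$-planes in $\C^{n+b}$. By the dual Cauchy identity, the coefficients of $c_{bn}(B\boxtimes\mathcal S^\vee)$ in the Schubert basis are the Schur classes of $B$ with at most $n$ parts. So there is a Schubert variety, with a resolution $Y$, such that this class pushes forward from $M\times Y$ to $s_\lambda(B)$.

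Make $M\times Y\subset X\times Y$ a virtual scheme using the bundle $E\oplus(B\boxtimes\mathcal S^\vee)$, where the dual of the second summand maps to the conormal sheaf by zero. Its obstruction sheaf $\Ob\oplus(B\boxtimes\mathcal S^\vee)$ is nef, and its virtual class pushes forward to $s_\lambda(B)\cap[M]^{\vir}$. Both assertions for $M$ follow from those for $M\times Y$ by pulling back classes. Repeating this, we may assume $\Omega=1$ and $d'=d$.

If $A^*(M)=0$ there is nothing to prove. Otherwise $A^0(M)=\C$, because $M$ is connected. By Corollary \ref{cor:mixed}, any product of $d$ ample classes has positive integral. Moreover any product of $d-2$ ample classes defines a form on the real part of $A^{1,1}(M)$ with exactly one positive eigenvalue. This proves the second assertion. When the $\alpha_i$ are ample it also proves the first, by \cite[Theorem 2.25]{BH}, and the nef case follows by taking limits.
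\end{proof}

For $M$ smooth and $\Ob=0$, the second assertion is the signature bound of \cite[Theorems 7.2 and 7.4]{RT2} for Schur classes and their products.

\begin{corollary}[Virtual Khovanskii-Teissier inequalities]\label{cor:KT}
In the setting of Theorem \ref{thm:lorentzian}, let $\alpha,\beta$ be nef classes and $B$ a nef vector bundle. Then
$$i\mapsto\int_{[M]^{\vir}}\Omega\,\alpha^i\beta^{d'-i}\qquad\text{and}\qquad i\mapsto\int_{[M]^{\vir}}\Omega\,c_i(B)\beta^{d'-i}$$
are non-negative log-concave sequences without internal zeros.
\end{corollary}
\begin{proof}
The first statement is the case of two variables in Theorem \ref{thm:lorentzian}. For the second we use the product trick of \cite[\S10]{RT2}. Let $b=\rk B$ and let $\tau$ be the hyperplane class of $\PP^b$. Apply the first statement on $M\times\PP^b$, with $\alpha=\tau$ and with $\Omega$ multiplied by $c_b(B\boxtimes\OO(1))=\sum_ic_i(B)\tau^{b-i}$.
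\end{proof}

\begin{question}
Our proof uses a smooth ambient space in which to resolve $M$. Do Theorems \ref{thm:HR}, \ref{thm:inj} and \ref{thm:ample} hold for perfect obstruction theories that are not embedded, and for Deligne-Mumford stacks with projective coarse space?
\end{question}

\end{document}
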